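\documentclass[11pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mainhypothesis}[theorem]{Main hypothesis}

\newcommand{\dD}{d_\Delta}
\newcommand{\st}{\operatorname{st}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\dir}[1]{\overrightarrow{#1}}

\title{Regular paths in Euclidean buildings are longitudinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a continuous path in a Euclidean building, possibly non-discrete, whose chords avoid a given set of walls of the Weyl chamber. Kapovich, Leeb and Porti asked whether such a \emph{regular} path lies in a parallel set. They proved it for rectifiable and uniformly regular paths, and deduced their higher rank Morse lemma. We answer the question positively for all continuous paths: a path which is only locally regular lies in the diamond spanned by its endpoints and is longitudinal there. Rectifiability of uniformly regular paths becomes a conclusion. We also show that every connected regular subset of a building is an $\mathbb R$-tree for a natural Finsler metric, and we give a coarse version with explicit constants which has no quasigeodesic hypothesis. In particular a finitely generated regular group of automorphisms of a building is uniformly regular, undistorted and virtually free.
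\end{abstract}

\section{Introduction}

Let $(X,d)$ be a Euclidean building in the sense of Kleiner and Leeb \cite{KleinerLeeb}. It need not be discrete or locally compact; it may for instance be an asymptotic cone of a symmetric space of noncompact type. Its apartments are modelled on a Euclidean vector space $E$ with a finite reflection group $W$, which we assume has no nonzero fixed vector. Let $\Delta\subset E$ be a closed Weyl chamber, $\Pi$ the set of inward unit normals to its walls, and $(\omega_\alpha)_{\alpha\in\Pi}$ the dual basis. The relative position of two points is a vector $\dD(x,y)\in\Delta$ of norm $d(x,y)$.

We fix a nonempty set $\theta\subset\Pi$ and put
\[
\kappa:=\Big\|\sum_{\alpha\in\theta}\omega_\alpha\Big\|^{-1}\in(0,1],\qquad
\zeta:=\kappa\sum_{\alpha\in\theta}\omega_\alpha .
\]
The \emph{gap} and the \emph{Finsler length} of an oriented segment $xy$ are
\[
\gamma(x,y):=\min_{\alpha\in\theta}\ \langle\alpha,\dD(x,y)\rangle,\qquad
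\ell(x,y):=\langle\zeta,\dD(x,y)\rangle .
\]
Neither is symmetric in general. The segment is \emph{regular} if $\gamma(x,y)>0$. This is $\tau_{mod}$-regularity in the language of \cite{KLP}, where $\tau_{mod}$ is the face spanned by $(\omega_\alpha)_{\alpha\in\theta}$. In the building of $\mathrm{SL}_n$ over a non-archimedean field, with base vertex $o$ and $\theta$ reduced to the $k$-th simple root, $\gamma(o,go)$ is a multiple of $\log(\sigma_k(g)/\sigma_{k+1}(g))$, where the $\sigma_i(g)$ are the singular values.

For $\xi\in\partial_\infty X$, let $\st(\xi)$ be the union of the chambers at infinity containing $\xi$. The \emph{Weyl cone} $V(x,\xi)$ is the union of the rays from $x$ to $\st(\xi)$. Given a regular segment $xy$, choose an apartment $A$ containing it and a chamber of $\partial_\infty A$ containing the direction $y-x$. Let $\xi_+$ be the point of type $\zeta$ of that chamber and $\xi_-$ the opposite point of $\partial_\infty A$. The \emph{diamond} of $xy$ is
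\[
\diamondsuit(x,y):=V(x,\xi_+)\cap V(y,\xi_-).
\]
It is independent of the choices and lies in the \emph{parallel set} of $\xi_\pm$, the union of the apartments asymptotic to both points \cite{KLP}. A path $c$ in the diamond is \emph{longitudinal} if, for all $s<t$, the chord $c(s)c(t)$ is regular and
\[
c(t)\in V(c(s),\xi_+),\qquad c(s)\in V(c(t),\xi_-).
\]
Regularity restricts the type of each chord separately, whereas longitudinality says that all chords point towards the same simplex at infinity. Our objective is to deduce the second property from the first.

\begin{mainhypothesis}
Let $a<b$ and let $c:[a,b]\to X$ be continuous. We assume that $c$ is \emph{locally regular}: there exists $h>0$ such that
\[
\text{(R)}_{\text{loc}}\qquad\qquad 0<t-s\leq h\quad\Longrightarrow\quad\gamma(c(s),c(t))>0 .
\]
\end{mainhypothesis}

We compare this hypothesis with two stronger ones, \emph{regularity} and \emph{uniform regularity}:
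\begin{align*}
&\text{(R)} &&\forall s<t,\quad \gamma(c(s),c(t))>0,\\
&\text{(R)}_{\text{unif}} &&\exists\,\epsilon>0,\ \forall s<t,\quad \gamma(c(s),c(t))\geq\epsilon\, d(c(s),c(t))>0 .
\end{align*}
Kapovich, Leeb and Porti ask in \cite[section 5]{KLP} whether every path satisfying (R) is contained in a parallel set. They observe that this holds in discrete buildings, which are locally conical. In a general building they prove it for paths which are rectifiable and satisfy $\text{(R)}_{\text{unif}}$. That theorem, applied in asymptotic cones, is the main step of their Morse lemma for uniformly regular quasigeodesics. We show that neither restriction is needed.

\begin{theorem}\label{theorem:main}
Let $X$ be a Euclidean building and $c:[a,b]\to X$ a continuous path satisfying $\text{\rm(R)}_{\text{\rm loc}}$. Then
\begin{enumerate}
\item\label{item:main1} $c$ satisfies {\rm(R)} and, for all $s\leq t\leq u$,
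\begin{itemize}
\item $\ell(c(s),c(u))=\ell(c(s),c(t))+\ell(c(t),c(u))$,
\item $\gamma(c(s),c(u))\geq\gamma(c(s),c(t))+\gamma(c(t),c(u))$;
\end{itemize}
\item\label{item:main2} $c$ is contained in $\diamondsuit(c(a),c(b))$ and is longitudinal;
\item\label{item:main3} $c$ is rectifiable, with $\length(c)\leq\epsilon^{-1}d(c(a),c(b))$, in each of the following cases:
\begin{itemize}
\item $\epsilon>0$ and $\gamma(c(s),c(t))\geq\epsilon\,d(c(s),c(t))$ whenever $0<t-s\leq h$,
\item $\theta$ meets every irreducible component of $\Pi$, and $\epsilon$ is the minimum of $\langle\zeta,v\rangle$ over the unit vectors $v\in\Delta$.
\end{itemize}
\end{enumerate}
\end{theorem}

The proof uses very little of the topology of an interval. It extends to connected sets, which a priori need not contain any nonconstant path.

\begin{theorem}\label{theorem:tree}
Let $S\subset X$ be connected, with $\gamma(x,y)>0$ for all distinct $x,y\in S$. Then $\rho(x,y):=\ell(x,y)+\ell(y,x)$ is a metric on $S$, and $(S,\rho)$ is an $\mathbb R$-tree.
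\end{theorem}

The metrics $\rho$ and $d$ are bi-Lipschitz equivalent on $S$ if $\theta$ meets every irreducible component of $\Pi$, or if $\gamma\geq\epsilon d$ on $S\times S$.

Our third result is a coarse analogue. An \emph{$L$-chain} is a finite sequence in $X$ whose consecutive points are at distance at most $L$. A sequence is \emph{extracted} from a chain if it is given by a nondecreasing sequence of indices.

\begin{theorem}\label{theorem:coarse}
Let $L,R>0$ and let $(x_0,\dots,x_n)$ be an $L$-chain such that
\begin{equation}\label{equation:firstThreshold}
i<j\ \text{ and }\ d(x_i,x_j)>R\quad\Longrightarrow\quad\gamma(x_i,x_j)>2L .
\end{equation}
\begin{enumerate}
\item\label{item:coarse1} One can extract a sequence $(p_k)$ going from $x_0$ to $x_n$ such that $\ell(p_k,p_{k+1})\leq3R$ and
\[
\forall j\leq k\leq l,\qquad \ell(p_j,p_k)+\ell(p_k,p_l)\leq\ell(p_j,p_l)+4R .
\]
\item\label{item:coarse2} Assume in addition that, for some $R'>0$,
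\begin{equation}\label{equation:secondThreshold}
i<j\ \text{ and }\ d(x_i,x_j)>R'\quad\Longrightarrow\quad\gamma(x_i,x_j)\geq 8R/\kappa .
\end{equation}
Then one can extract a $2R'$-chain $(z_s)$ going from $x_0$ to $x_n$ such that $\gamma(z_s,z_t)\geq\frac{4R}{\kappa}(t-s-1)$ for all $s<t$. Moreover
\[
\gamma(x_0,x_n)\geq\frac{2R}{\kappa R'}\big(d(x_0,x_n)-R'\big).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollary:group}
Let $\Gamma$ be a finitely generated group, with word length $|\cdot|$, acting on $X$ by isometries which preserve $\dD$. Let $o\in X$ and assume that $\{g\in\Gamma:\gamma(o,go)\leq T\}$ is finite for every $T$. Then there exist $\epsilon,C>0$ such that $\gamma(o,go)\geq\epsilon|g|-C$ for all $g\in\Gamma$, and $\Gamma$ is virtually free.
\end{corollary}

Theorem \ref{theorem:main} extends the theorem of \cite{KLP} in three directions: the path is not assumed rectifiable, the types of its chords may approach the forbidden walls, and only short chords are tested. Theorem \ref{theorem:tree} extends in the same way the fact, used in \cite{KLP} to prove hyperbolicity, that uniformly regular sets connected by rectifiable paths are trees. For piecewise linear paths, a local criterion for additivity of $\dD$ was given by Parreau \cite{Parreau2015}. It asks for opposite chambers at each break point, while here opposition is part of what has to be proved.

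In theorem \ref{theorem:coarse} no lower bound on $d(x_i,x_j)$ in terms of $j-i$ is assumed. This distinguishes it from the Morse lemma of \cite{KLP}, and from the proof of that lemma by Bochi, Potrie and Sambarino \cite{BPS}, based on the theorem of Bochi and Gourmelon \cite{BG}, where the gap is assumed to grow linearly in $j-i$. Corollary \ref{corollary:group} says that a finitely generated regular group is uniformly regular and undistorted. Anosov groups over non-archimedean local fields are already known to be virtually free, their boundary being totally disconnected; the point of the corollary is that it requires no rate of divergence and no local compactness.

These statements are specific to buildings. In the hyperbolic plane every injective path is regular, points along a horocycle violate theorem \ref{theorem:coarse}, and a cyclic parabolic group violates corollary \ref{corollary:group}.

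The argument is organized as follows. In section \ref{section:fourPoint} we show that, near a regular pair, $\ell(x,y)$ is the sum of a function of $x$ and a function of $y$. This is an exact counterpart of the stability of singular directions under a gap, used by Raghunathan \cite{Raghunathan}. The first three lemmas of that section are essentially known: see \cite{KLM} for the triangle inequalities, \cite{KapovichLeeb} for the link between diamonds and Finsler geodesics, and \cite{KLP} for open stars. In sections \ref{section:main} and \ref{section:tree} we use connectedness to carry this local identity up to the diagonal, where it becomes additivity of $\ell$. This step is the new one, and it involves no estimate of length. In section \ref{section:coarse} connectedness is replaced by a telescoping sum, in the spirit of the avalanche principle of Goldstein and Schlag \cite{GS}. Appendix \ref{appendix} lists the standard facts (A1)--(A4) that we use.

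\section{The four point identity}\label{section:fourPoint}

By (A2), $\gamma$ and $\ell$ are $1$-Lipschitz in each variable. Writing $v=\dD(x,y)$ as $\sum_\alpha\langle\alpha,v\rangle\omega_\alpha$ and using $\langle\zeta,\omega_\alpha\rangle\geq0$, we get $\ell\geq\gamma/\kappa$. Hence
\begin{equation}\label{equation:comparison}
0\leq\gamma\leq\ell\leq d .
\end{equation}

Let $b_\xi$ denote a Busemann function of $\xi\in\partial_\infty X$, decreasing towards $\xi$. We say that $\xi$ is \emph{adapted} to $(x,y)$ if some apartment contains $x$ and $y$, has $\xi$ in its boundary, and if in this apartment the vectors $\xi$ and $y-x$ lie in a common closed chamber. Every pair $(x,y)$ has adapted points of every type.

\begin{lemma}[\bf Busemann inequality]\label{lemma:Busemann}
Let $\xi\in\partial_\infty X$ have type $u$. For all $x,y\in X$,
\[
b_\xi(x)-b_\xi(y)\leq\langle u,\dD(x,y)\rangle .
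\]
Equality holds if $\xi$ is adapted to $(x,y)$. Whenever equality holds, $y\in V(x,\xi)$.
\end{lemma}

\begin{proof}
We may assume $D:=d(x,y)>0$. Let $r$ be the unit speed ray from $x$ to $\xi$ and $\phi$ its angle with $xy$ at $x$. The CAT(0) inequality gives
\[
d(y,r(t))^2\geq D^2+t^2-2Dt\cos\phi .
\]
Letting $t\to+\infty$, we get $b_\xi(x)-b_\xi(y)\leq D\cos\phi$. By (A3), $\phi$ is at least the angle between $u$ and $\dD(x,y)$, and the inequality follows. In an apartment asymptotic to $\xi$ we have $b_\xi(x)-b_\xi(y)=\langle\xi,y-x\rangle$, which gives equality in the adapted case.

Assume now that equality holds. By (A4), a nondegenerate final subsegment $x'y$ of $xy$ lies in an apartment $A$ asymptotic to $\xi$. Since $\dD(x,y)=\dD(x,x')+\dD(x',y)$, equality holds for $(x',y)$ too. By (A1), $\xi$ and $y-x'$ lie in a common chamber. The ray of $A$ from $x'$ through $y$ therefore ends in $\st(\xi)$. It overlaps $xy$ along $x'y$, so their union is a local geodesic, hence a geodesic ray from $x$ to $\st(\xi)$ passing through $y$.
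\end{proof}

We measure the failure of additivity by the \emph{defect}
\[
\delta(x,y,z):=\ell(x,y)+\ell(y,z)-\ell(x,z).
\]

\begin{lemma}[\bf Defect and gap]\label{lemma:defect}
For all $x,y,z\in X$, we have $\delta(x,y,z)\geq0$ and
\[
\gamma(x,z)\geq\gamma(x,y)+\gamma(y,z)-\delta(x,y,z)/\kappa .
\]
\end{lemma}

\begin{proof}
Let $v:=\dD(x,y)+\dD(y,z)-\dD(x,z)$ and $\beta\in\Pi$. Apply lemma \ref{lemma:Busemann} to the three pairs, with a point of type $\omega_\beta/\|\omega_\beta\|$ adapted to $(x,z)$. This gives $\langle\omega_\beta,v\rangle\geq0$. In particular $\delta(x,y,z)=\kappa\sum_{\beta\in\theta}\langle\omega_\beta,v\rangle\geq0$. As $v=\sum_\beta\langle\omega_\beta,v\rangle\beta$ and $\langle\alpha,\beta\rangle\leq0$ for $\alpha\neq\beta$, every $\alpha\in\theta$ satisfies
\[
\langle\alpha,v\rangle\leq\langle\omega_\alpha,v\rangle\leq\delta(x,y,z)/\kappa . \qedhere
\]
\end{proof}

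Let $m\in X$. A direction $v\in\Sigma_mX$ is \emph{regular} if its type has positive scalar product with every $\alpha\in\theta$. The smallest simplex containing such a $v$ contains exactly one point of type $\zeta$, which we denote by $v^\sharp$. Thus $v^\sharp$ is the point of type $\zeta$ of every chamber containing $v$.

\begin{lemma}[\bf Rigidity of directions]\label{lemma:direction}
If $\gamma(m,y)>d(y,y')$, then $\dir{my'}$ is regular and $(\dir{my'})^\sharp=(\dir{my})^\sharp$.
\end{lemma}

\begin{proof}
We first check that $v\mapsto v^\sharp$ is locally constant. If $v$ is regular, so are all the directions in a ball of some radius $r<\pi$ around $v$. Let $v'$ be in this ball. Join $v$ to $v'$ by the shortest arc in an apartment of $\Sigma_mX$ containing both. The arc consists of regular directions and is covered by finitely many closed chambers. The map $\sharp$ is constant on the part of the arc lying in any one of them. The arc being connected, $v^\sharp=(v')^\sharp$.

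Now every point $z$ of the segment $yy'$ satisfies $\gamma(m,z)>0$. Hence $z\mapsto\dir{mz}$ is a continuous path of regular directions, along which $\sharp$ is constant.
\end{proof}

Let $\iota$ be the opposition involution. The same construction with $(\iota\theta,\iota\zeta)$ in place of $(\theta,\zeta)$ associates to every $x$ with $\gamma(x,m)>0$ a direction $(\dir{mx})^\flat$ of type $\iota\zeta$. It satisfies $(\dir{mx'})^\flat=(\dir{mx})^\flat$ when $\gamma(x,m)>d(x,x')$.

\begin{proposition}[\bf Four point identity]\label{proposition:fourPoint}
Assume $\gamma(x,y)>2r$, $d(x,x')\leq r$ and $d(y,y')\leq r$. Then
\[
\ell(x,y)+\ell(x',y')=\ell(x,y')+\ell(x',y).
\]
\end{proposition}

\begin{proof}
Let $m$ be the midpoint of $xy$, so that $\gamma(x,m)=\gamma(m,y)>r$. It suffices to prove
\begin{equation}\label{equation:midpoint}
\ell(x',y')=\ell(x',m)+\ell(m,y')
\end{equation}
for all $x',y'$ as in the statement, since this formula then applies to each of the four terms.

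Choose $\xi_+$ of type $\zeta$ adapted to $(m,y')$, and $\xi_-$ of type $\iota\zeta$ adapted to $(m,x')$. By lemma \ref{lemma:direction},
\[
\dir{m\xi_+}=(\dir{my'})^\sharp=(\dir{my})^\sharp,\qquad
\dir{m\xi_-}=(\dir{mx'})^\flat=(\dir{mx})^\flat .
\]
In an apartment containing $xy$, if a chamber $\mathcal C$ contains $y-m$, then $-\mathcal C$ contains $x-m$. The directions $(\dir{my})^\sharp$ and $(\dir{mx})^\flat$ are therefore opposite, and the two rays from $m$ to $\xi_\pm$ form a geodesic line.

Let $b_\pm$ be the Busemann functions of these rays, vanishing at $m$. The triangle inequality gives $b_++b_-\geq0$ on $X$. By the adapted case of lemma \ref{lemma:Busemann},
\[
-b_+(y')=\ell(m,y'),\qquad -b_-(x')=\langle\iota\zeta,\dD(m,x')\rangle=\ell(x',m).
\]
The inequality of the same lemma yields
\[
\ell(x',y')\geq b_+(x')-b_+(y')\geq-b_-(x')-b_+(y')=\ell(x',m)+\ell(m,y').
\]
The reverse inequality is $\delta(x',m,y')\geq0$, and \eqref{equation:midpoint} follows.
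\end{proof}

\section{Proof of theorem \ref{theorem:main}}\label{section:main}

For $x\in X$, define an equivalence relation on the open set $\{y:\gamma(x,y)>0\}$ by
\[
y\sim_x y'\quad\Longleftrightarrow\quad \ell(\cdot,y)-\ell(\cdot,y')\ \text{ is constant on a neighborhood of $x$ in $X$.}
\]
Proposition \ref{proposition:fourPoint}, with $r=\gamma(x,y)/3$, shows that the classes of $\sim_x$ are open. Consequently every connected subset of $\{y:\gamma(x,y)>0\}$ lies in a single class.

\begin{lemma}[\bf Additivity at a junction]\label{lemma:junction}
Let $P,Q\subset X$ be connected sets and $p\in P\cap Q$. Assume $\gamma(x,y)>0$ for all $x\in P\setminus\{p\}$ and $y\in Q$. Then
\[
\forall x\in P,\ \forall y\in Q,\qquad \ell(x,y)=\ell(x,p)+\ell(p,y).
\]
\end{lemma}

\begin{proof}
Fix $y\in Q$ and consider the continuous function $\varphi(x):=\ell(x,y)-\ell(x,p)$ on $P$. For $x\in P\setminus\{p\}$, the connected set $Q$ lies in one class of $\sim_x$, so $y\sim_x p$. Thus $\varphi$ is constant near every point of $P\setminus\{p\}$. A level set of $\varphi$ which does not contain $p$ is then open and closed in $P$, hence empty. We conclude that $\varphi$ is identically equal to $\varphi(p)=\ell(p,y)$.
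\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:main}, item \ref{item:main1}]
We write $\ell(s,t)$ and $\gamma(s,t)$ for the values at $(c(s),c(t))$.

{\it Step 1.} Suppose that $c$ satisfies (R) on $[s,u]$, and let $s\leq t\leq u$. Lemma \ref{lemma:junction} applies to $P=c([s,t])$, $Q=c([t,u])$ and $p=c(t)$. It gives
\begin{equation}\label{equation:additive}
\ell(s,u)=\ell(s,t)+\ell(t,u).
\end{equation}

{\it Step 2.} Suppose that (R) fails on $[a,b]$. By $\text{(R)}_{\text{loc}}$, the pairs $s<u$ with $\gamma(s,u)=0$ form a compact set. Choose one with $u-s$ minimal, and fix $t\in(s,u)$. For $s<s'<t$, the path satisfies (R) on $[s',u]$, so \eqref{equation:additive} holds for $(s',t,u)$. By continuity it holds for $(s,t,u)$. Lemma \ref{lemma:defect} and the minimality of $u-s$ give
\[
\gamma(s,u)\geq\gamma(s,t)+\gamma(t,u)>0,
\]
a contradiction. Hence (R) and \eqref{equation:additive} hold on all of $[a,b]$. The inequality for $\gamma$ follows from lemma \ref{lemma:defect}.
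\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:main}, item \ref{item:main2}]
Let $\xi_\pm$ be points defining $\diamondsuit(c(a),c(b))$, and let $s\leq t$. As $\xi_+$ is adapted to $(c(a),c(b))$,
\[
b_{\xi_+}(c(a))-b_{\xi_+}(c(b))=\ell(a,b)=\ell(a,s)+\ell(s,t)+\ell(t,b).
\]
By lemma \ref{lemma:Busemann}, each of the three terms on the right is at least the corresponding decrease of $b_{\xi_+}$. All three inequalities must be equalities, and the middle one gives $c(t)\in V(c(s),\xi_+)$.

The point $\xi_-$ has type $\iota\zeta$ and is adapted to $(c(b),c(a))$. Since
\[
\langle\iota\zeta,\dD(c(t),c(s))\rangle=\ell(s,t),
\]
the same argument gives $c(s)\in V(c(t),\xi_-)$. Applied to the chords with one endpoint at $c(a)$ or $c(b)$, these two inclusions show that $c$ lies in the diamond. Together with (R), they say that $c$ is longitudinal.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:main}, item \ref{item:main3}]
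In the second case $\epsilon>0$ by (A1). In both cases $\epsilon\,d(c(s),c(t))\leq\ell(s,t)$ for $0<t-s\leq h$, using \eqref{equation:comparison} in the first. For every subdivision $(t_i)$ of $[a,b]$ of mesh at most $h$, equation \eqref{equation:additive} gives
\[
\epsilon\sum_i d(c(t_i),c(t_{i+1}))\leq\sum_i\ell(t_i,t_{i+1})=\ell(a,b)\leq d(c(a),c(b)). \qedhere
\]
\end{proof}

\section{Proof of theorem \ref{theorem:tree}}\label{section:tree}

By lemma \ref{lemma:defect} and \eqref{equation:comparison}, $\rho$ is a metric on $S$. Topological terms refer to $d$ unless $\rho$ is mentioned. A \emph{cut} at $x\in S$ is a partition of $S\setminus\{x\}$ into two sets $U,U'$ which are open in $S$.

\begin{lemma}\label{lemma:cut}
If $(U,U')$ is a cut at $x$, then for all $y\in U$ and $y'\in U'$,
\[
\ell(y,y')=\ell(y,x)+\ell(x,y')\quad\text{and}\quad\rho(y,y')=\rho(y,x)+\rho(x,y').
\]
\end{lemma}

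\begin{proof}
The set $U\cup\{x\}$ is closed in $S$. A relatively open and closed subset of it which misses $x$ is open and closed in $S$, hence empty. So $U\cup\{x\}$ is connected, and so is $U'\cup\{x\}$. Apply lemma \ref{lemma:junction} to these two sets, in both orders.
\end{proof}

\begin{lemma}[\bf Existence of cuts]\label{lemma:existenceCut}
Let $y,y'\in S$ and $0<r<\rho(y,y')$. There exist $x_r\in S$ with $\rho(y,x_r)=r$ and a cut $(U_r,U'_r)$ at $x_r$ such that $y\in U_r$ and $y'\in U'_r$.
\end{lemma}

\begin{proof}
Consider the continuous function
\[
\varphi(x):=\ell(x,y)-\ell(x,y')+\ell(y,y'),\qquad x\in S .
\]
It takes the value $0$ at $y$ and $\rho(y,y')$ at $y'$. As $S$ is connected, $\varphi^{-1}(r)$ is a nonempty proper closed subset of $S$, and it is not open. Choose $x_r\in\varphi^{-1}(r)$ outside its interior. Then $x_r\notin\{y,y'\}$, and $\varphi$ is not constant near $x_r$, so $y\not\sim_{x_r}y'$.

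Let $U_r$ be the set of $z\in S\setminus\{x_r\}$ such that $z\sim_{x_r}y$, and let $U'_r$ be its complement in $S\setminus\{x_r\}$. The classes of $\sim_{x_r}$ being open, this is a cut. By lemma \ref{lemma:cut}, $\ell(y,y')-\ell(x_r,y')=\ell(y,x_r)$, whence $r=\varphi(x_r)=\rho(y,x_r)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:tree}]
Let $y\neq y'$ in $S$ and $D:=\rho(y,y')$. Choose the points $x_r$, $0<r<D$, as in lemma \ref{lemma:existenceCut}, and put $x_0:=y$, $x_D:=y'$. By lemma \ref{lemma:cut}, $\rho(x_r,y')=D-r$.

Let $0<r<r'<D$. If $x_{r'}$ belonged to $U_r$, lemma \ref{lemma:cut} would give $D-r'\geq D-r$. Hence $x_{r'}\in U'_r$, and the same lemma gives $\rho(x_r,x_{r'})=r'-r$. Thus $r\mapsto x_r$ is a geodesic of $(S,\rho)$ from $y$ to $y'$.

For $z\in U_r$ and $z'\in U'_r$ we have $\rho(z,z')=\rho(z,x_r)+\rho(x_r,z')$, so $U_r$ and $U'_r$ are also open for $\rho$. Every arc of $(S,\rho)$ from $y$ to $y'$ therefore passes through every $x_r$. It contains the geodesic as a subarc with the same endpoints, so it coincides with it. Any two points are joined by a unique arc, which is a geodesic; this is the definition of an $\mathbb R$-tree.
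\end{proof}

\section{Proof of theorem \ref{theorem:coarse} and corollary \ref{corollary:group}}\label{section:coarse}

\begin{lemma}[\bf Two distant chains]\label{lemma:chains}
Let $(u_0,\dots,u_I)$ and $(v_0,\dots,v_J)$ be $L$-chains such that $\gamma(u_i,v_j)>2L$ for all $i<I$ and $j<J$. Then
\[
\ell(u_0,v_0)+\ell(u_I,v_J)=\ell(u_0,v_J)+\ell(u_I,v_0).
\]
\end{lemma}

\begin{proof}
By proposition \ref{proposition:fourPoint},
\[
\ell(u_i,v_j)-\ell(u_{i+1},v_j)-\ell(u_i,v_{j+1})+\ell(u_{i+1},v_{j+1})=0
\]
for all $i<I$ and $j<J$. Add these identities.
\end{proof}

The chain in theorem \ref{theorem:coarse} may return close to itself after long excursions. We apply lemma \ref{lemma:chains} to an initial piece and a final piece, stopped when they first come close to each other.

\begin{proof}[Proof of theorem \ref{theorem:coarse}, item \ref{item:coarse1}]
{\it Step 1.} For $0\leq i\leq n$, let $J(i)$ be the largest index $j$ such that $d(x_{i'},x_j)\leq R$ for some $i'\leq i$. The function $J$ is nondecreasing and $J(i)\geq i$. Put $i_0:=0$, and let $i_1<\dots<i_m$ be the indices $i\geq1$ at which $J(i)>J(i-1)$. Define
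\[
p_k:=x_{i_k},\qquad q_k:=x_{J(i_k)}\qquad(0\leq k\leq m),\qquad p_{m+1}:=x_n .
\]
By construction $d(p_k,q_k)\leq R$, $q_m=x_n$, and $J(i_k-1)=J(i_{k-1})$ for $k\geq1$. For $0\leq k\leq m+1$, let $t_k:=\ell(x_0,x_n)-\ell(p_k,x_n)$. We claim that
\begin{equation}\label{equation:staircase}
\ell(p_k,q_l)=\ell(x_0,q_l)-t_k\qquad\text{for } 0\leq k,l\leq m,\quad l\geq k-1 .
\end{equation}
This is clear for $k=0$. Let $k\geq1$, $i<i_k$ and $j>J(i_l)$. Then $j>J(i_k-1)\geq i$, so $d(x_i,x_j)>R$, and $\gamma(x_i,x_j)>2L$ by \eqref{equation:firstThreshold}. Lemma \ref{lemma:chains}, applied to $(x_0,\dots,x_{i_k})$ and $(x_n,x_{n-1},\dots,x_{J(i_l)})$, gives \eqref{equation:staircase}.

{\it Step 2.} For $k\leq l\leq m$, equation \eqref{equation:staircase} gives $\ell(p_k,q_l)-\ell(p_l,q_l)=t_l-t_k$. By the triangle inequality for $\ell$ and $d(p_l,q_l)\leq R$,
\[
t_l-t_k\leq\ell(p_k,p_l)\leq t_l-t_k+2R .
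\]
This remains true for $l=m+1$, where $\ell(p_k,p_l)=t_l-t_k$ by definition. Hence $\delta(p_j,p_k,p_l)\leq4R$ for all $j\leq k\leq l$.

{\it Step 3.} For $k<m$, four applications of \eqref{equation:staircase} give
\[
\ell(p_k,q_{k+1})+\ell(p_{k+1},q_k)=\ell(p_k,q_k)+\ell(p_{k+1},q_{k+1})\leq2R .
\]
As $\ell\geq0$, we get $\ell(p_k,q_{k+1})\leq2R$ and $\ell(p_k,p_{k+1})\leq3R$. Finally $\ell(p_m,p_{m+1})=\ell(p_m,q_m)\leq R$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:coarse}, item \ref{item:coarse2}]
By \eqref{equation:comparison}, $\gamma(p_k,p_{k+1})\leq3R<8R/\kappa$. So \eqref{equation:secondThreshold} shows that $(p_k)$ is an $R'$-chain. Put $z_0:=p_0$. Given $z_s=p_k$, let $z_{s+1}$ be the first $p_l$ with $l>k$ and $d(p_k,p_l)>R'$, if there is one. Let $z_N$ be the last point obtained in this way, and put $z_{N+1}:=x_n$. Then $d(z_N,z_{N+1})\leq R'$ and, for $s<N$,
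\[
d(z_s,z_{s+1})\leq2R',\qquad\gamma(z_s,z_{s+1})\geq8R/\kappa .
\]
By item \ref{item:coarse1} and lemma \ref{lemma:defect}, the function $\gamma-4R/\kappa$ is superadditive along $(z_s)$. It is at least $4R/\kappa$ on each step except the last, where it is at least $-4R/\kappa$. Therefore $\gamma(z_s,z_t)\geq\frac{4R}{\kappa}(t-s-1)$ for $s<t$. In particular $\gamma(x_0,x_n)\geq4RN/\kappa$. As $d(x_0,x_n)\leq(2N+1)R'$, the last estimate follows.
\end{proof}

\begin{proof}[Proof of corollary \ref{corollary:group}]
{\it Part 1.} Let $L>0$ bound the displacement of $o$ by the generators. For every $T$, the finitely many $g$ with $\gamma(o,go)\leq T$ have bounded displacement. We can thus choose $R$, and then $R'$, so that \eqref{equation:firstThreshold} and \eqref{equation:secondThreshold} hold for every $L$-chain in $\Gamma o$. Since $\gamma\leq d$, there is also $M\geq1$ such that $d(o,go)\leq2R'$ implies $|g|\leq M$.

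A word representing $g$ defines an $L$-chain from $o$ to $go$. Let $(z_0,\dots,z_{N+1})$ be the chain extracted by item \ref{item:coarse2} of theorem \ref{theorem:coarse}. Then $|g|\leq M(N+1)$ and $\gamma(o,go)\geq4RN/\kappa$. This proves the first assertion, with $C=4R/\kappa$ and $\epsilon=C/M$.

{\it Part 2.} Choose an integer $M_0\geq0$ such that $\gamma(o,go)>2L$ for $|g|>M_0$. Let $(g_0,\dots,g_n)$ be a geodesic of the Cayley graph, $x_i:=g_io$, and
\[
\varphi(i):=\ell(x_i,x_0)-\ell(x_i,x_n).
\]
Let $i<k$ and $j:=\min(n,k+M_0)$. Lemma \ref{lemma:chains}, applied to $(x_i,\dots,x_k)$ and $(x_n,\dots,x_j)$, gives
\[
\ell(x_i,x_n)-\ell(x_k,x_n)=\ell(x_i,x_j)-\ell(x_k,x_j)\geq\ell(x_i,x_k)-2M_0L .
\]
The reversed geodesic gives in the same way $\ell(x_k,x_0)-\ell(x_i,x_0)\geq-2M_0L$. By part 1 and \eqref{equation:comparison},
\[
\varphi(k)-\varphi(i)\geq\epsilon(k-i)-C-4M_0L .
\]
So there is an integer $M_1$, independent of the geodesic, such that every subinterval of $[0,n]$ with integer endpoints and length $M_1$ contains an index $i$ with $\varphi(i+1)\neq\varphi(i)$.

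For such an $i$, every edge path from $g_0$ to $g_n$ comes within distance $M_0$ of $g_i$. Otherwise lemma \ref{lemma:chains}, applied to $(x_i,x_{i+1})$ and to the image of that path, would give $\varphi(i+1)=\varphi(i)$. It follows that every path from $g_0$ to $g_n$ comes within distance $M_0+M_1$ of the midpoint of the geodesic; this is trivially true as well when $n<M_1$.

By Manning's bottleneck criterion \cite[Theorem 4.6]{Manning}, a geodesic space is quasi-isometric to a tree if any two points have a midpoint which lies at uniformly bounded distance from every path joining them. A finitely generated group quasi-isometric to a tree is virtually free (see \cite{DrutuKapovich}).
\end{proof}

\appendix

\section{Basic facts on Euclidean buildings}\label{appendix}

We record here, without proof, the standard properties used above. A Euclidean building is a CAT(0) space; see \cite{BH} for angles, Busemann functions, and the fact that local geodesics are geodesics. Facts (A2)--(A4) can be found in \cite[section 4]{KleinerLeeb}, \cite{Parreau2000} and the preliminary sections of \cite{KLP}.

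For $v\in E$, let $v^+$ be the unique point of $\Delta$ in the $W$-orbit of $v$. The opposition involution is the linear isometry $\iota$ of $E$ such that $\iota v=(-v)^+$ for $v\in\Delta$. It permutes $\Pi$.

\begin{itemize}
\item[(A1)] Distinct elements of $\Pi$ have nonpositive scalar product. The vectors $\omega_\alpha$ generate the cone $\Delta$, and $\langle\omega_\alpha,\omega_\beta\rangle\geq0$, with strict inequality when $\alpha$ and $\beta$ belong to the same irreducible component. For $u,v\in E$ one has $\langle u,v\rangle\leq\langle u^+,v^+\rangle$, with equality if and only if $u$ and $v$ lie in a common closed chamber.

\item[(A2)] Any two points $x,y\in X$ lie in an apartment, and $\dD(x,y):=(y-x)^+$ does not depend on the apartment. One has $\dD(y,x)=\iota\dD(x,y)$ and
\[
\|\dD(x,y)-\dD(x',y')\|\leq d(x,x')+d(y,y').
\]

\item[(A3)] The boundary $\partial_\infty X$ and the spaces of directions $\Sigma_xX$ are spherical buildings modelled on $W$. Each of their points has a type, which is a unit vector of $\Delta$, and the type map does not increase angles. The direction $\dir{xy}$ depends continuously on $y\neq x$ and has type $\dD(x,y)/d(x,y)$. The direction $\dir{x\xi}$ has the type of $\xi$. The directions at $x$ of an apartment $A\ni x$ form an apartment of $\Sigma_xX$, whose chambers correspond to those of $\partial_\infty A$.

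\item[(A4)] For every $\xi\in\partial_\infty X$ and every nondegenerate segment issued from a point $y$, there is an apartment which has $\xi$ in its boundary and contains a nondegenerate initial part of the segment.
\end{itemize}

\end{document}
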